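\documentclass[11pt,reqno]{amsart}
\usepackage[vmargin=2cm,hmargin=2cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\allowdisplaybreaks

\title{Ties and inequalities for partitions into squares and higher powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Thm}{Theorem}
\newtheorem{Con}{Conjecture}
\newtheorem{Lem}{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}
\newcommand{\bb}{\mathbb}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\begin{abstract}
Bringmann and Mahlburg conjectured that, in a strict majority of the partitions of $n$ into squares, the number of parts has the parity of $n$. Ciolan proved this for large $n$. We show that it holds with exactly seventeen exceptions, the last being $64$, and we determine the exceptions for every higher power. For squares we also compare any two residue classes of the number of parts, to any modulus: an eventually periodic sign pattern occurs only for the moduli $2$, $6$ and $10$. Finally, we prove that the number of parts of a partition into $k$-th powers is equidistributed modulo $m$ if and only if $m=o(n^{k/(k+1)})$, and we give asymptotics for the differences between classes that are uniform up to this threshold.
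\end{abstract}
\maketitle

\section{Introduction}
To \textit{partition} a positive integer $n$ is to write it as an unordered sum of positive integers, the \textit{parts}. We write $p_k(n)$ for the number of partitions of $n$ into $k$-th powers, with $p_k(0)=1$. Thus $p_2(9)=4$, the partitions being $9$, $4+4+1$, $4+1+1+1+1+1$ and $1+\dots+1$. Let $p_k(a,m,n)$ count those among them whose number of parts is $a$ modulo $m$. In the example, $p_2(0,2,9)=1$ and $p_2(1,2,9)=3$. Bringmann and Mahlburg \cite{BM} predicted that this kind of imbalance persists.

\begin{Con}[Bringmann--Mahlburg]\label{conj}
For $k=2$ we have $p_k(0,2,n)\sim p_k(1,2,n)$ as $n\to\infty$, and
\begin{equation}\label{ineq}
\begin{cases}
p_k(0,2,n)>p_k(1,2,n)&\text{if $n$ is even,}\\
p_k(0,2,n)<p_k(1,2,n)&\text{if $n$ is odd.}
\end{cases}
\end{equation}
\end{Con}

Ciolan \cite{C1} proved the asymptotic equality, and proved \eqref{ineq} for $n$ beyond an unspecified bound. He also found seventeen values $n\le64$ at which the two sides agree, and conjectured that there are no others. In \cite{C2} he extended his theorem to all $k\ge2$ and found a product formula which gives the non-strict form of \eqref{ineq} for every $n$. For other moduli, Zhou \cite{Zhou} proved, within a result on polynomial parts, that $p_k(a,m,n)\sim p_k(n)/m$ when $m=o\big(n^{1/(2k+2)}(\log n)^{-1/2}\big)$. Bridges, Franke and Garnowski \cite{BFG} determined the differences between residue classes for $k=1$ and fixed $m$. The corresponding problem for powers is raised in \cite[\S5]{BFM}.

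We address three questions: for exactly which $n$ the inequalities hold, for which moduli they have an analogue, and how large the modulus can be. For the first, let
\[Z_k=\{n\ge0: p_k(0,2,n)=p_k(1,2,n)\}\]
be the set of \textit{ties}. Let $B=B_k$ be the set of non-negative integers whose binary expansion contains none of $2^k,2^{2k},2^{3k},\dots$.

\begin{Thm}\label{T1}
Let $k\ge2$. The inequalities \eqref{ineq} hold for every $n\notin Z_k$, and $Z_k$ is as follows.
\begin{enumerate}[{\rm (i)}]
\item We have $Z_2=\{4,5,6,7,13,14,15,16,22,23,24,31,39,47,48,56,64\}$.
\item For every $k\ge3$, the set $Z_k$ is contained in $[0,6^k)$. It consists of the $n\ge0$ that are not of the form $w+3^ku+5^kv$ with $w\in B$ and integers $u,v\ge0$.
\item Define $\delta$ by $\delta\equiv3^k\pmod{2^{k+1}}$ and $|\delta|<2^k$, and put $R=\lceil 2^k/|\delta|\rceil$. If
\begin{equation}\label{W}
(R+1)3^k\le4^k,
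\end{equation}
which is true for all but finitely many $k$, then
\[\max Z_k=\begin{cases}R(3^k-\delta)-1&\text{if }\delta>0,\\ R\,3^k-\delta-2^{k+1}-1&\text{if }\delta<0.\end{cases}\]
Moreover, $\max Z_k=3^{k+o(k)}$ as $k\to\infty$.
\end{enumerate}
\end{Thm}

Part (i) settles Conjecture \ref{conj} for every $n$, in the form proposed in \cite{C1}. For $k=2,3,4,5,6$ the last tie is $64$, $123$, $144$, $677$, $1368$ respectively.

For general moduli, let $a_1\not\equiv a_2\pmod m$ and put
\[D_k(n)=p_k(a_1,m,n)-p_k(a_2,m,n).\]
Write $e(x)=e^{2\pi ix}$ and $s=1+\frac1k$. For real $x$ and a rational number $r$ with reduced denominator $b$, set
\[F(x)=\sum_{\ell\ge1}\frac{e(\ell x)}{\ell^s},\qquad L(x,r)=\frac1b\sum_{h=1}^bF(x-rh^k).\]

\begin{Thm}\label{T2}
Let $k=2$, and fix $m\ge2$ and $a_1\not\equiv a_2\pmod m$.
\begin{enumerate}[{\rm (i)}]
\item If $m\in\{2,10\}$ and $a_1-a_2$ is odd, or if $m=6$ and $a_1-a_2\equiv3\pmod6$, then $D_2(n)$ has the sign $(-1)^{n-a_1}$ for all large $n$.
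\item In every other case, $D_2(n)$ takes both signs infinitely often on every arithmetic progression.
\item More precisely, there is an explicit periodic function $C(n)$ without zeros such that
\[D_2(n)=n^{-\frac56}\re\Big((C(n)+o(1))\exp\Big(3\big(\tfrac{\pi n}{16}\big)^{\frac13}L(x,r)^{\frac23}\Big)\Big),\]
where $(x,r)$ is given by the first applicable row of the following table.
\end{enumerate}
\[
\begin{array}{l|l|l}
\text{condition}&(x,r)&L(x,r)\\\hline
3\mid m,\ m\le30,\ 3\nmid a_1-a_2&(1/3,1/3)&\approx1.558+0.203i\\
m\in\{8,16\},\ 8\nmid a_1-a_2&(1/8,1/8)&\approx1.258+0.153i\\
m\in\{4,12\}&(1/4,1/4)&\approx1.171+0.432i\\
m\in\{2,6,10\},\ 2\nmid a_1-a_2&(1/2,1/2)&2^{-3/2}\zeta(3/2)\\
m\in\{5,10\}&(2/5,2/5)&\approx0.894-0.318i\\
m=7&(1/7,1/8)&\approx0.815+0.473i\\
m=9&(1/9,1/8)&\approx0.911-0.141i\\
m=11&(7/11,5/8)&\approx0.908+0.424i\\
\text{otherwise}&(1/m,0)&F(1/m)
\end{array}
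\]
\end{Thm}

In the last result the modulus may grow with $n$. We write $\zeta_m=e(1/m)$.

\begin{Thm}\label{T3}
Fix $k\ge2$, let $m=m(n)\ge2$, and let $n\to\infty$.
\begin{enumerate}[{\rm (i)}]
\item We have $p_k(a,m,n)\sim p_k(n)/m$ uniformly in $a$ if and only if $m=o\big(n^{k/(k+1)}\big)$.
\item There is a constant $m_0(k)$ such that, for $m_0(k)\le m=o\big(n^{k/(k+1)}\big)$ and uniformly in $a_1,a_2$,
\[D_k(n)=\frac2m\re\left((1+o(1))\big(\zeta_m^{-a_1}-\zeta_m^{-a_2}\big)\sqrt{\frac{(1-\zeta_m)\tau}{2\pi sn}}\,e^{(k+1)n\tau}\right),\quad \tau=\left(\frac{\Gamma(s)F(1/m)}{kn}\right)^{\frac1s}.\]
One can take $m_0(2)=31$.
\end{enumerate}
\end{Thm}

For squares, part (i) enlarges Zhou's range from roughly $n^{1/6}$ to the optimal $o(n^{2/3})$. The threshold $n^{k/(k+1)}$ is the scale on which the number of parts has a limit law, by work of Goh and Hitczenko \cite{GH}.

The proof of Theorem \ref{T1} starts from Ciolan's product formula and uses Richert's method \cite{Richert} of extending an interval of representable integers. For Theorems \ref{T2} and \ref{T3} we use the circle method. As in \cite{BG,Parry,BFG}, roots of unity compete through their growth rates. We decide the competition by a convexity argument, and we obtain uniformity in $m$ from an estimate that remains valid as the twist tends to $1$. Section \ref{prelim} contains the lemmas, and Section \ref{proofs} the proofs of the theorems.

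\section{Preliminaries}\label{prelim}
\subsection{Notation}
Logarithms and complex powers are principal. We write $\zeta(z,a)$ for the Hurwitz zeta function, $\Li_z$ for the polylogarithm, and $\|x\|$ for the distance from $x$ to $\bb Z$. We put
\[\alpha=\frac1k,\qquad s=1+\alpha,\qquad\gamma=\alpha\Gamma(s),\qquad Q=2^k,\qquad T=3^k.\]
The variables $x$ and $r$ are read modulo $1$, and $b$ is always the reduced denominator of $r$. Implied constants may depend on $k$.

\subsection{A key identity}
Define $P_n(x)$ by
\[H(x;q)=\prod_{j\ge1}\frac1{1-e(x)q^{j^k}}=\sum_{n\ge0}P_n(x)q^n.\]
A partition with $\ell$ parts contributes $e(\ell x)$ to $P_n(x)$. Hence $P_n(0)=p_k(n)$, $P_n(-x)=\overline{P_n(x)}$, and
\begin{equation}\label{orth}
p_k(a,m,n)=\frac1m\sum_{j\bmod m}\zeta_m^{-aj}P_n(j/m).
\end{equation}

\subsection{A reformulation of the parity problem}
The first lemma is a binary form of the product formula in \cite[\S3]{C2}.

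\begin{Lem}\label{Lprod}
The number $(-1)^n\big(p_k(0,2,n)-p_k(1,2,n)\big)$ counts the representations
\begin{equation}\label{rep}
n=w_1+w_33^k+w_55^k+w_77^k+\cdots\qquad(w_1,w_3,\ldots\in B).
\end{equation}
\end{Lem}
\begin{proof}
The generating function of these numbers is $H(\frac12;-q)=\prod_j\big(1+(-q)^{j^k}\big)^{-1}$. Fix an odd $h$ and put $t=q^{h^k}$. Since $(1-t)^{-1}=\prod_{i\ge0}(1+t^{2^i})$, the factors with $j=h,2h,4h,\dots$ have product
\[\frac1{1-t}\prod_{i\ge1}\frac1{1+t^{2^{ik}}}=\sum_{w\in B}t^w.\qedhere\]
\end{proof}

Note that $B$ contains $0,1,\dots,Q-1$. Call the intervals $[(2j-1)Q,2jQ)$, $j\in\bb Z$, \textit{blocks}. An integer in $[0,Q^2)$ belongs to $B$ exactly when it lies in no block. Since $T\equiv\delta\pmod{2Q}$ and $|\delta|<Q$, for integers $n_0$ and $c\ge0$ we have
\begin{equation}\label{blocks}
n_0,n_0+T,\dots,n_0+cT\text{ all lie in blocks}\iff n_0\text{ and }n_0+c\delta\text{ lie in the same block.}
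\end{equation}
This is impossible for $c=R$.

\begin{Lem}\label{Lcover}
Let $k\ge3$. Put $X=124$ if $k=3$, $X=RT$ if \eqref{W} holds, and $X=6^k$ otherwise. Then every integer $n\in[X,X+5^k)$ equals $w+cT$ for some $w\in B$ and some integer $0\le c<Q$.
\end{Lem}
\begin{proof}
As $R\ge2$, condition \eqref{W} forces $k\ge4$, so the cases are disjoint.

\smallskip\noindent{\sc Case 1:} $k=3$. The set $B_0=B\cap[0,128)$ consists of the integers in $[0,7]$, $[16,23]$, $[32,39]$ and $[48,55]$. It meets all classes modulo $27$ except $13,14,15$, and $128+B_0\subset B$ meets all except $6,7,8$. If $124\le n<216$, choose $w\equiv n\pmod{27}$ in $B_0$ or, failing that, in $\{148,149,150\}$. If $216\le n\le248$, choose it in $128+B_0$ or, failing that, in $\{33,34,35\}$. In each case $0\le n-w<216=QT$.

\smallskip\noindent{\sc Case 2:} \eqref{W} holds. Let $RT\le n<QT$, and let $n_0$ be the least non-negative residue of $n$ modulo $T$. The numbers $n_0,n_0+T,\dots,n_0+RT$ are at most $n$ and less than $Q^2$. By \eqref{blocks}, one of them is in $B$. This suffices because $QT-RT\ge6^k-4^k\ge5^k$.

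\smallskip\noindent{\sc Case 3:} $k\ge4$ and \eqref{W} fails. For $k=4,5,6$ we have $(\delta,R)=(-15,2),(-13,3),(-39,2)$ and \eqref{W} holds, so $k\ge7$. Also $R\ge3$. Moreover $|\delta|\ge3$, because $\delta$ is odd, $3^k\not\equiv-1\pmod8$, and $3$ has order $2^{k-1}>k$ modulo $2Q$. Thus
\[\rho=Q/|\delta|\quad\text{and}\quad\sigma=Q^2/T=(4/3)^k\]
both lie in $(2,Q/3]$. Let $\ell_1$ be the smaller and $\ell_2$ the larger of the two. Since $Q|\delta|-T\equiv Q-\delta\pmod{2Q}$ and $|\delta|<Q/2$, we have
\begin{equation}\label{nonres}
\frac{\ell_2-\ell_1}{\ell_1}\ge\Big|\frac\sigma\rho-1\Big|=\frac{\big|Q|\delta|-T\big|}T>\frac Q{2T}.
\end{equation}

Let $6^k\le n<8^k$, a range that contains the required one. The real $c$ for which $\lfloor(n-c\delta)/Q\rfloor$ is even form intervals of length $\rho$, repeated with period $2\rho$. Those for which $\lfloor(n-cT)/Q^2\rfloor$ is even form intervals of length $\sigma$, repeated with period $2\sigma$. An integer $c\in[0,Q)$ with both properties gives $n-cT\in B$, because $0\le n-cT<Q^3$. Suppose there is no such integer.

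Put $J=\lfloor(Q-3\ell_1)/(2\ell_1)\rfloor$. Then $[0,Q)$ contains $J+1$ consecutive intervals of the shorter kind. None of them overlaps a longer interval in length more than $1$. So their centres are at distance at least $(\ell_1+\ell_2)/2-1$ from the centres of all longer intervals. Modulo $2\ell_2$, these $J+1$ centres are therefore confined to an arc of length $\ell_2-\ell_1+2$.

On this circle they move in a fixed direction, in steps of size $\theta=2\min\{\ell_1,\ell_2-\ell_1\}\le\ell_2$. The complementary arc has length $\ell_1+\ell_2-2>\ell_2$, so no step can cross it. Hence $J\theta\le\ell_2-\ell_1+2$. With \eqref{nonres} this gives
\begin{align*}
Q<5\ell_1+2\ell_1J&\le\max\Big\{\ell_2+4\ell_1+2,\ 6\ell_1+\frac{2\ell_1}{\ell_2-\ell_1}\Big\}\\
&\le\max\Big\{\frac Q3+4\Big(\frac43\Big)^k+2,\ 6\Big(\frac43\Big)^k+4\Big(\frac32\Big)^k\Big\}.
\end{align*}
For $k=7$ the last maximum is less than $114<Q$, and its ratio to $Q$ decreases with $k$. This is a contradiction.
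\end{proof}

\subsection{Growth rates}
Put $g(r)=\frac1b\sum_{h=1}^be(-rh^k)$, so that
\begin{equation}\label{Lseries}
L(x,r)=\sum_{\ell\ge1}\frac{e(\ell x)g(\ell r)}{\ell^s},\qquad L(-x,-r)=\overline{L(x,r)}.
\end{equation}
We measure the contribution of the root of unity $e(-r)$ to $P_n(x)$ by
\[V(x,r)=\sup_{t\in\bb R}\re\frac{L(x,r)}{(1+it)^\alpha},\qquad\text{and put}\quad V(x)=\sup_rV(x,r),\quad\nu(x)=V(x,0).\]
We have $0\le V(x,r)\le|L(x,r)|$, and the functions $V(\cdot,r)$ are equicontinuous. Since $g(r)\ll b^{-\alpha}$ by \cite[Theorem 4.2]{Vaughan}, $L(x,r)\to0$ uniformly in $x$ as $b\to\infty$. So if $V(x)>0$, the supremum over $r$ is attained, at finitely many $r$. We call these \textit{dominant} for $x$.

For $r\ne0$ we have $|g(r)|<1$, as the terms $h=1$ and $h=b$ differ. Hence there is $\eta>0$ with
\begin{equation}\label{gap}
V(x,r)\le\zeta(s)-1+|g(r)|\le\zeta(s)-\eta\qquad(r\neq0).
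\end{equation}
Since $\nu(0)=\zeta(s)$, there is $x_0>0$ such that $r=0$ is the only dominant value whenever $|x|\le x_0$.

We call the points $rh^k$ modulo $1$ the \textit{corners} of $r$. For part (i) of the next lemma compare \cite[Lemma 5.2]{Parry}.

\begin{Lem}\label{Lconvex}~
\begin{enumerate}[{\rm (i)}]
\item We have $V(x,r)=\max\{0,\re L(x,r)^{1/s}\}^s$. If this is positive, the supremum over $t$ is attained only at $t=\tan\big(\frac1s\Arg L(x,r)\big)$.
\item The function $V(\cdot,r)$ is convex between any two consecutive corners of $r$. In particular, $\nu$ is strictly decreasing on $[0,\frac12]$ for as long as it is positive.
\end{enumerate}
\end{Lem}
\begin{proof}
(i) Write $L(x,r)=|L|e^{i\phi}$ with $|\phi|\le\pi$, and $t=\tan\psi$ with $|\psi|<\frac\pi2$. We must maximize $|L|\cos^\alpha\psi\,\cos(\phi-\alpha\psi)$. For $L\ne0$ this is positive on the interval where $|\phi-\alpha\psi|<\frac\pi2$, which is non-empty exactly when $|\phi|<\frac{s\pi}2$. There its logarithm is strictly concave, with critical point $\psi=\phi/s$. The maximum is $|L|\cos^s(\phi/s)$.

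(ii) For $0<x<1$, Hurwitz's formula \cite[(25.13.2)]{NIST} reads
\begin{equation}\label{Hurwitz}
F(x)=\Gamma(-\alpha)(2\pi)^\alpha\Big(e^{-\frac{\pi i\alpha}2}\zeta(-\alpha,x)+e^{\frac{\pi i\alpha}2}\zeta(-\alpha,1-x)\Big).
\end{equation}
Here $\Gamma(-\alpha)<0$ and $\partial_x^2\zeta(-\alpha,x)=-\alpha(1-\alpha)\zeta(2-\alpha,x)<0$. Also $\re\big(e^{\pm\pi i\alpha/2}(1+it)^{-\alpha}\big)>0$, because $\alpha\le\frac12$. Thus $\re\big(F(x)(1+it)^{-\alpha}\big)$ is convex on $[0,1]$ for every $t$. Averaging translates and taking a supremum preserve convexity. The last assertion follows since $F(\frac12)<0$, so that $\nu(\frac12)=0$.
\end{proof}

From \eqref{Hurwitz} and $\zeta(-\alpha,x)=x^\alpha+\zeta(-\alpha,1+x)$ we also get
\begin{equation}\label{Fsmall}
F(x)=\zeta(s)+\Gamma(-\alpha)e^{-\frac{\pi i\alpha}2}(2\pi x)^\alpha+O(x)\qquad(0\le x\le\tfrac12).
\end{equation}

\subsection{Behavior near roots of unity}
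Define $A(x,r;\tau)$ for $\re\tau>0$ by
\[H\big(x;e(-r)e^{-\tau}\big)=A(x,r;\tau)\exp\big(\Gamma(s)L(x,r)\tau^{-\alpha}\big).\]
For $x=0$, the behavior of this function was found by Wright \cite{Wright}.

\begin{Lem}\label{Llocal}
Let $\tau\to0$ in a fixed sector $|\Arg\tau|\le\frac\pi2-\varepsilon$.
\begin{enumerate}[{\rm (i)}]
\item For fixed rational $x$ and $r$, put $\omega_h=e(x-rh^k)$ for $1\le h\le b$. Then
\[A(x,r;\tau)\sim\prod_{\omega_h\ne1}(1-\omega_h)^{\frac hb-\frac12}\prod_{\omega_h=1}(b^k\tau)^{\frac hb-\frac12}\Big(\frac{\Gamma(h/b)}{\sqrt{2\pi}}\Big)^k.\]
If $k=2$ and $x\notin\bb Z$, the right-hand side is the non-zero constant
\begin{equation}\label{Aconst}
A(x,r)=(1-e(x))^{\frac12}\prod_{\omega_h=1}\Big(2\sin\frac{\pi h}b\Big)^{-1}.
\end{equation}
\item Uniformly for $|x|\le\frac12$, we have $|A(x,0;\tau)|\asymp(|\tau|+|x|)^{1/2}$, and $A(x,0;\tau')\sim A(x,0;\tau)$ whenever $\tau'\sim\tau$. If $|x/\tau|\to\infty$, then $A(x,0;\tau)\sim(1-e(x))^{1/2}$.
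\end{enumerate}
\end{Lem}
\begin{proof}
(i) By Mellin inversion, the factors with $j\equiv h\pmod b$ contribute
\[\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}\Gamma(z)\Li_{z+1}(\omega_h)\,\zeta\Big(kz,\frac hb\Big)(b^k\tau)^{-z}dz\]
to $\log H$. The function $\Li_{z+1}(\omega_h)$ is a finite combination of Hurwitz zeta functions, and it is entire unless $\omega_h=1$. The integrand decays exponentially in vertical strips. We move the line to $\re z=-\frac12$, where the integral is $O(|\tau|^{1/2})$.

The residue at $z=\alpha$ is $\frac1b\Gamma(s)F(x-rh^k)\tau^{-\alpha}$. If $\omega_h\neq1$, the residue at $0$ is $(\frac hb-\frac12)\Log(1-\omega_h)$. If $\omega_h=1$, then $\Gamma(z)\zeta(z+1)=z^{-2}+O(1)$, and the residue is
\[\Big(\frac hb-\frac12\Big)\Log(b^k\tau)+k\log\frac{\Gamma(h/b)}{\sqrt{2\pi}}.\]
Summing over $h$ proves the first claim. For \eqref{Aconst}, pair $h$ with $b-h$ and use the reflection formula for $\Gamma$.

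(ii) Put $u=-2\pi ix$, $\psi=\Arg\tau$, and
\[\lambda(w)=\Log w-\Log(1-e^{-w}),\qquad f(v)=\lambda(u+e^{i\psi}v^k)-\lambda(e^{i\psi}v^k).\]
The function $\lambda$ continues holomorphically from $\re w>0$ to $|w|<2\pi$, with $\lambda(0)=0$. On the translates of our sector by $i[-\pi,\pi]$ we have $\lambda^{(j)}(w)\ll(1+|w|)^{-j}$ for $j=1,2,3$. Hence $f,f',f''\ll(1+v)^{-k}$ for $v\ge0$, uniformly in $x$ and $\psi$. The Euler--Maclaurin formula gives
\[\sum_{j\ge1}f(j|\tau|^\alpha)=|\tau|^{-\alpha}\int_0^\infty f(v)\,dv-\frac{\lambda(u)}2+O(|\tau|^\alpha).\]
Let $W(w)=\sum_{j\ge1}\Log(1+w/j^k)$. The left-hand side is $W(u/\tau)+\log H(x;e^{-\tau})-\log H(0;e^{-\tau})$. The first term on the right is
\[\frac{\pi}{\sin\pi\alpha}\Big(\frac u\tau\Big)^\alpha+\Gamma(s)\big(F(x)-F(0)\big)\tau^{-\alpha}.\]
Using (i) for $x=r=0$, we obtain, uniformly in $x$,
\begin{equation}\label{Aunif}
A(x,0;\tau)\sim(2\pi)^{-\frac k2}\tau^{\frac12}e^{-\frac{\lambda(u)}2}K\Big(\frac u\tau\Big),\qquad K(w)=\exp\Big(\frac{\pi w^\alpha}{\sin\pi\alpha}-W(w)\Big).
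\end{equation}
The point $u/\tau$ lies in the closed sector $|\Arg w|\le\pi-\varepsilon$. For $w\ne0$ in this sector, moving the line to $\re z=-\frac12$ gives
\[W(w)=\frac1{2\pi i}\int_{\frac34-i\infty}^{\frac34+i\infty}\frac{\pi\zeta(kz)w^z}{z\sin\pi z}dz=\frac{\pi w^\alpha}{\sin\pi\alpha}-\frac12\Log w-\frac k2\log2\pi+O\big(|w|^{-\frac12}\big).\]
So $K(w)(1+w)^{-1/2}$ is continuous and non-zero on the closed sector, and tends to $(2\pi)^{k/2}$ at infinity. All three assertions now follow from \eqref{Aunif}.
\end{proof}

\subsection{Circle method}
We use Weyl's estimate in the following form \cite[Lemma 4.4]{GT}. For each $\varepsilon>0$ there is $C_0=C_0(k,\varepsilon)$ such that, if $|\sum_{j\le J}e(\xi j^k)|\ge\varepsilon J$, then $\|c\xi\|\le C_0J^{-k}$ for some integer $1\le c\le C_0$.

\begin{Lem}\label{Llimit}
Consider a sequence of triples $(y,x,q)$ with $y\to0^+$, $x\to x_*$ and $|q|=e^{-y}$. Along some subsequence, either $y^\alpha\log H(x;q)\to0$, or $q=e(-r)e^{-y(1+it)}$ with $r$ a fixed rational number, $t\to t_*\in\bb R$, and
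\[y^\alpha\log H(x;q)\to\Gamma(s)L(x_*,r)(1+it_*)^{-\alpha}.\]
\end{Lem}
\begin{proof}
With $\Theta(q)=\sum_{j\ge1}q^{j^k}$ we have
\[\log H(x;q)=\sum_{\ell\ge1}\frac{e(\ell x)}\ell\Theta(q^\ell),\qquad y^\alpha|\Theta(q^\ell)|\le\Gamma(s)\ell^{-\alpha}.\]
By dominated convergence we may treat each $\ell$ separately. Write $q=e^{-y}e(-\xi)$.

Suppose that $\|\xi-r\|/y$ is bounded along a subsequence for some rational $r$. Passing to a further subsequence, $q$ has the stated form. Splitting $j$ into classes modulo $b$ gives Riemann sums, and
\[y^\alpha\Theta(q^\ell)\to g(\ell r)\int_0^\infty e^{-\ell(1+it_*)v^k}dv=\Gamma(s)g(\ell r)\ell^{-\alpha}(1+it_*)^{-\alpha}.\]
By \eqref{Lseries}, the second alternative holds.

Otherwise $\|c\xi\|/y\to\infty$ for every integer $c\ge1$. Weyl's estimate then gives $\sum_{j\le vy^{-\alpha}}e(-\ell\xi j^k)=o(y^{-\alpha})$ for each fixed $v>0$. By partial summation and dominated convergence, $y^\alpha\Theta(q^\ell)\to0$.
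\end{proof}

For $V(x,r)>0$ define
\[\tau_n=\tau_n(x,r)=\Big(\frac{\gamma L(x,r)}n\Big)^{\frac1s},\qquad M_n(x,r)=e(nr)A(x,r;\tau_n)\sqrt{\frac{\tau_n}{2\pi sn}}\,e^{(k+1)n\tau_n}.\]
By Lemma \ref{Lconvex}, $\re\tau_n=(\gamma V(x,r)/n)^{1/s}$.

\begin{Lem}\label{Lsaddle}
As $n\to\infty$, the following hold.
\begin{enumerate}[{\rm (i)}]
\item Uniformly in $x$, we have $\log|P_n(x)|\le\big((k+1)(\gamma V(x))^{1/s}+o(1)\big)n^{1/(k+1)}$.
\item For fixed rational $x$ with $V(x)>0$, we have $P_n(x)=\sum_r(1+o(1))M_n(x,r)$, summed over the dominant $r$.
\item Uniformly for $|x|\le x_0$, we have $P_n(x)\sim M_n(x,0)$.
\end{enumerate}
\end{Lem}
\begin{proof}
To prove uniformity it suffices to work along sequences with $x\to x_*$. For $v>0$ take $y=(\gamma v/n)^{1/s}$, so that $\Gamma(s)vy^{-\alpha}=kny$. Cauchy's formula gives
\[P_n(x)=\int_0^1H(x;q)q^{-n}d\xi,\qquad q=e^{-y}e(-\xi).\]
By Lemma \ref{Llimit}, $\log|H(x;q)|\le\Gamma(s)(V(x)+o(1))y^{-\alpha}$ on the whole circle. Taking $v=V(x)+\varepsilon$, with $\varepsilon>0$ arbitrary, proves (i).

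For (ii) and (iii) take $v=V(x)$. Then $\re\tau_n(x,r)=y$ for each dominant $r$. For a small fixed $\varepsilon>0$, the major arc attached to such an $r$ is
\[q=e(-r)e^{-\tau},\qquad\tau=\tau_n+iyt,\quad|t|\le\varepsilon.\]
We claim that off these arcs $\log|H(x;q)|\le(\Gamma(s)v-c)y^{-\alpha}$ for some $c>0$ and all large $n$. If not, Lemma \ref{Llimit} applied to a sequence of offending points yields $r$ and $t_*$ with $\re\big(L(x_*,r)(1+it_*)^{-\alpha}\big)\ge V(x_*)$. Then $r$ is dominant, and $t_*=\lim\im\tau_n/y$ by Lemma \ref{Lconvex}(i). So the points eventually lie on a major arc, which proves the claim. The complement of the major arcs thus contributes $O\big(e^{(k+1)ny-cy^{-\alpha}}\big)$. This is negligible, because $|M_n(x,r)|\ge n^{-O(1)}e^{(k+1)ny}$ by Lemma \ref{Llocal}.

On a major arc the integrand is $e(nr)A(x,r;\tau)e^{\Phi(\tau)}$, where
\[\Phi(\tau)=n\tau+\Gamma(s)L(x,r)\tau^{-\alpha}=(k+1)n\tau_n-\frac{sny^2t^2}{2\tau_n}\big(1+O(|t|)\big).\]
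Here $\re(y/\tau_n)\gg1$ and $ny\to\infty$. For small $\varepsilon$ we therefore have $\re\Phi(\tau)\le(k+1)ny-c'nyt^2$ with $c'>0$. By Lemma \ref{Llocal}, the ratio $A(x,r;\tau)/A(x,r;\tau_n)$ is bounded, and it tends to $1$ if $t\to0$. We have $|d\xi|=y\,dt/(2\pi)$. Substituting $t=t'/\sqrt{ny}$ and using dominated convergence leaves a Gaussian integral, and the arc contributes $(1+o(1))M_n(x,r)$.
\end{proof}

\subsection{Final lemmas}
In this subsection $k=2$. Expanding \eqref{Hurwitz} binomially gives, for $0\le x\le\frac12$,
\[F(x)=-2\pi(1-i)\sqrt x-4\pi\sum_{j\ge0}\epsilon_j\binom{1/2}j\zeta\Big(j-\frac12\Big)x^j,\]
where $\epsilon_j=1$ for even $j$ and $\epsilon_j=-i$ for odd $j$. With rounded coefficients,
\begin{equation}\label{num}
\begin{aligned}
\re F(x)&=2.612375-2\pi\sqrt x+4.103510x^2+0.55308x^4+0.2642x^6+0.1655x^8+\cdots,\\
\im F(x)&=2\pi\sqrt x-9.175678x+1.05360x^3+0.3624x^5+0.2049x^7+0.1375x^9+\cdots.
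\end{aligned}
\end{equation}
The coefficients decrease in modulus from $j=2$ on, and the omitted terms total less than $x^{10}/4$. Every value of $L$ or $V$ below comes from \eqref{num}, the relation $F(-x)=\overline{F(x)}$, and Lemma \ref{Lconvex}(i). Each is accurate to one unit in the last place shown.

\begin{Lem}\label{Llarge}
If $b\notin\{1,2,3,4,5,8\}$, then $V(x,r)<0.855$ for all real $x$.
\end{Lem}
\begin{proof}
By Gauss's evaluation of quadratic sums, $|g(r)|=G(b)$, where $G$ is multiplicative with $G(p^j)=p^{-j/2}$ for odd primes $p$, $G(2)=0$, and $G(2^j)=2^{(1-j)/2}$ for $j\ge2$. So \eqref{Lseries} gives $|L(x,r)|\le\zeta(\frac32)\beta(b)$, where $\beta$ is multiplicative and
\[\beta(p^j)=p^{-\frac{3j}2}+\big(1-p^{-\frac32}\big)\sum_{i=0}^{j-1}p^{-\frac{3i}2}G(p^{j-i})\le\frac{1-p^{-3/2}}{1-p^{-1}}\Big(\frac{\gcd(2,p)}{p^j}\Big)^{\frac12}.\]
The last bound is less than $0.324$ except at the following prime powers, for which we use the exact formula.
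\[\begin{array}{c|cccccccc}
p^j&2&3&4&5&7&8&9&16\\\hline
\beta(p^j)\le&0.3536&0.6587&0.5822&0.4967&0.4116&0.5291&0.3960&0.4156
\end{array}\]
It follows that $\beta(b)\le0.3272$, and hence $|L(x,r)|<0.855$, unless $b\in\{1,2,3,4,5,7,8,9,12,16,24\}$.

For $b\in\{7,9,12,16,24\}$, Lemma \ref{Lconvex}(ii) shows that the maximum of $V(\cdot,r)$ is attained at a corner. The largest value of $|L(x,r)|$, over all $r$ of denominator $b$ and all corners $x$ of $r$, is as follows.
\[\renewcommand{\arraystretch}{1.25}\begin{array}{c|ccccc}
b&7&9&12&16&24\\\hline
\text{attained at }(x,r)&(\frac17,\frac17)&(0,\frac19)&(\frac1{12},\frac1{12})&(0,\frac1{16})&(\frac{11}{24},\frac{11}{24})\\
|L(x,r)|&0.714&0.804&0.827&0.780&0.808
\end{array}\]
All of these are below $0.855$.
\end{proof}

For the remaining denominators we need the following values.
\[\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|cccccccccc}
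r=0&x&\frac19&\frac1{10}&\frac1{11}&\frac1{13}&\frac1{16}&\frac1{18}&\frac1{30}&\frac1{32}\\
&V&.790&.869&.9381&1.055&1.191&1.2642&1.545&1.576\\\hline
r=\frac13&x&0&\frac3{10}&\frac5{16}&\frac{10}{31}&\frac13&\frac{10}{29}&\frac6{17}&\frac4{11}&\frac38\\
&V&.551&.848&.984&1.137&1.562&1.146&1.023&.898&.790\\\hline
r=\frac14&x&\frac4{17}&\frac14&\frac4{15}\\
&V&.826&1.197&.836\\\hline
r=\frac15&x&0&\frac15\\
&V&.496&.788\\\hline
r=\frac25&x&0&\frac38&\frac25&\frac37\\
&V&0&.552&.912&.529\\\hline
r=\frac18&x&0&\frac1{10}&\frac19&\frac2{17}&\frac18&\frac9{68}&\frac3{22}&\frac17&\frac3{20}&\frac12\\
&V&.752&.814&.914&1.001&1.2614&1.003&.9394&.858&.784&.184
\end{array}\]

\begin{Lem}\label{Lsquares}
Let $x$ be rational with reduced denominator $d\ge2$.
\begin{enumerate}[{\rm (i)}]
\item For $d\le11$, the pairs with $V(x,r)\ge0.855$ are, up to $(x,r)\mapsto(-x,-r)$, exactly
\begin{gather*}
(\tfrac12,\tfrac12),\quad(\tfrac13,\tfrac13),\quad(\tfrac14,\tfrac14),\quad(\tfrac25,\pm\tfrac25),\quad(\tfrac17,\tfrac18),\quad(\tfrac18,\tfrac18),\quad(\tfrac58,\tfrac58),\\
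(\tfrac19,\tfrac18),\quad(\tfrac1{10},0),\quad(\tfrac1{11},0),\quad(\tfrac4{11},\tfrac13),\quad(\tfrac7{11},\tfrac58).
\end{gather*}
\item Let $r\ne0$. Then $V(x,r)$ is less than $1.03$ for $12\le d\le17$, less than $1.263$ for $18\le d\le31$, and less than $1.57$ for $d\ge32$.
\end{enumerate}
\end{Lem}
\begin{proof}
By Lemma \ref{Llarge} there are six denominators $b$ to consider. In each case we use the symmetry in \eqref{Lseries}, the table, and convexity between corners.

\smallskip\noindent{\sc Case 1:} $b\le2$. For $r=0$ the claim follows from the monotonicity of $\nu$. For $r=\frac12$ we have $L(x,\frac12)=2^{-3/2}F(2x)$. So $V(x,\frac12)\le V(\frac12,\frac12)\approx0.924$, and $V(x,\frac12)\le2^{-3/2}\nu(\frac1{11})<0.855$ for $3\le d\le11$.

\smallskip\noindent{\sc Case 2:} $b=3$. We may take $r=\frac13$, with corners $0$ and $\frac13$. Then $V<1.57$ everywhere. Outside the intervals $(\frac3{10},\frac38)$, $(\frac5{16},\frac6{17})$ and $(\frac{10}{31},\frac{10}{29})$ we have $V<0.855$, $V<1.03$ and $V<1.15$ respectively. The only fractions with $d\le11$ in the first interval are $\frac13$ and $\frac4{11}$. Apart from $\frac13$, the second contains no fraction with $d\le17$, and the third none with $d\le31$.

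\smallskip\noindent{\sc Case 3:} $b=4$. We may take $r=\frac14$. Then $L=\frac12F(x)+\frac12F(x-\frac14)$, so $V$ is invariant under $x\mapsto\frac14-x$. Hence $V<1.2$ everywhere, and $V<0.855$ outside $(\frac4{17},\frac4{15})\cup(-\frac1{60},\frac1{68})$. The only fraction in this union with $2\le d\le17$ is $\frac14$.

\smallskip\noindent{\sc Case 4:} $b=5$. Here $L=\frac15F(x)+\frac25F(x-r)+\frac25F(x+r)$. So $L$ is even in $r$, and $V$ is even in $x$. For $r=\pm\frac15$ we have $V<0.855$ everywhere. For $r=\pm\frac25$ we have $V<0.92$ everywhere, and $V<0.855$ outside $\pm(\frac38,\frac37)$. The only fractions there with $d\le11$ are $\pm\frac25$.

\smallskip\noindent{\sc Case 5:} $b=8$. We may take $r\in\{\frac18,\frac58\}$, and
\begin{equation}\label{eight}
L\big(x+\tfrac12,\tfrac58\big)=L\big(x,\tfrac18\big)=\tfrac12F\big(x-\tfrac18\big)+2^{-\frac52}F(2x).
\end{equation}
The corners of $\frac18$ are $0,\frac18,\frac12$, so $V<1.263$ everywhere. If $12\le d\le17$, then $\|x-r\|\ge\frac1{136}$. Since $\frac18\mp\frac1{136}$ are $\frac2{17}$ and $\frac9{68}$, this gives $V<1.03$. Finally, $V\ge0.855$ forces $x\in(\frac1{10},\frac3{20})$ when $r=\frac18$, and $x\in(\frac35,\frac{13}{20})$ when $r=\frac58$. For $d\le11$ this leaves $\frac19,\frac18,\frac17$ and $\frac58,\frac7{11}$ respectively. Note that $\frac7{11}=\frac3{22}+\frac12$.
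\end{proof}

\section{Proof of the Main Theorems}\label{proofs}

\begin{proof}[Proof of Theorem \ref{T1}]
By Lemma \ref{Lprod}, the inequalities \eqref{ineq} hold if $n$ has a representation \eqref{rep}, and $n\in Z_k$ otherwise.

(i) For $k=2$, a representation is a way of writing $n$ as a sum of distinct terms of the sequence
\[1,2,8,9,18,25,32,49,50,72,81,98,\dots\]
of odd squares and doubled squares. The subset sums of the terms up to $32$ are the integers in
\begin{gather*}
[0,3],\ [8,12],\ [17,21],\ [25,30],\ [32,38],\ [40,46],\\
[49,55],\ [57,63],\ [65,70],\ [74,78],\ [83,87],\ [92,95].
\end{gather*}
Using $49$ or $50$ produces no new integer up to $64$. So the ties up to $64$ are the seventeen listed.

The displayed set and its translates by $49$, $50$ and $72$ together cover $[65,150]$, which has more than $81$ elements. Suppose that the terms preceding a term $t$ represent all of $[65,65+t)$. Allowing $t$ as well, we represent all of $[65,65+2t)$. From $81$ on, each term is at most twice the previous one. By induction every $n\ge65$ is represented.

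(ii) Let $X\le6^k$ be as in Lemma \ref{Lcover}, and let $h\ge5$ be odd. Suppose that $[X,X+h^k)$ is represented using only $w_1,\dots,w_{h-2}$. Letting $0\le w_h<Q$, we represent $[X,X+(2h)^k)$, which contains $[X,X+(h+2)^k)$. Lemma \ref{Lcover} starts the induction, so $Z_k\subset[0,X)$.

For $n<6^k$ only $w_1,w_3,w_5$ can be non-zero. Also $w_3,w_5<Q$ automatically, so the condition $w_3,w_5\in B$ is no restriction. For $n\ge6^k$, subtracting a multiple of $5^k$ brings $n$ into $[X,X+5^k)$, so $n$ is of the form $w+3^ku+5^kv$. This proves (ii). For $k=3$ we have $X=124$, and $123\in Z_3$ because $123\equiv15\pmod{27}$, a class that $B_0$ misses.

(iii) Assume \eqref{W}. Then $Z_k\subset[0,RT)$ and $RT<Q^2<5^k$. Write $n=n_0+cT$ with $0\le n_0<T$ and $0\le c<R$. By \eqref{blocks}, $n$ is a tie exactly when $n_0$ and $n_0+c\delta$ lie in the same block. We look for the largest $n_0$ that works for $c=R-1$, noting that $(R-1)|\delta|<Q\le R|\delta|$ and $T>3Q$.

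If $\delta>0$, the last block meeting $[0,T)$ is $[T-\delta-Q,T-\delta)$, and the largest choice is $n_0=T-R\delta-1$. If $\delta<0$, the last such block starts at $T-\delta-Q$. It gives no solution, since $n_0<T$ implies $n_0+(R-1)\delta<T-\delta-Q$. The largest choice is then the top element $n_0=T-\delta-2Q-1$ of the preceding block. Adding $(R-1)T$ gives the stated formulas.

Mahler \cite{Mahler} proved that, for each $\varepsilon>0$, we have $\|(3/2)^k\|>e^{-\varepsilon k}$ for all large $k$. Since $|\delta|/Q\ge\|(3/2)^k\|$, it follows that $R=e^{o(k)}$. Hence \eqref{W} holds for large $k$, and $\max Z_k=3^{k+o(k)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By \eqref{orth},
\begin{equation}\label{diff}
D_k(n)=\frac1m\sum_{x\in\frac1m\bb Z/\bb Z}\big(e(-a_1x)-e(-a_2x)\big)P_n(x).
\end{equation}
The weight of $P_n(x)$ is non-zero exactly when the denominator $d$ of $x$ does not divide $a_1-a_2$. Call such divisors $d$ of $m$ \textit{admissible}. The divisor $m$ is always admissible.

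Let $\mu(d)$ be the maximum of $V(x,r)$ over all $r$ and all $x$ of denominator $d$. We have $\nu(\frac1{13})>1.03$, $\nu(\frac1{18})>1.263$ and $\nu(\frac1{32})>1.57$. So by Lemma \ref{Lsquares}(ii), for $d\ge13$ the maximum is attained only at $(\pm\frac1d,0)$, and $\mu(d)=\nu(\frac1d)$ is strictly increasing in $d$. Lemma \ref{Lsquares} and the table before it also give
\begin{gather*}
\mu(d)<\mu(13)\quad\text{for }2\le d\le12,\ d\notin\{3,4,8\},\qquad\mu(6)<\mu(10)<\mu(5)<\mu(2),\\
\mu(16)<\mu(4)<\mu(8)<\mu(18),\qquad\mu(30)<\mu(3)<\mu(32).
\end{gather*}

For $m\ge13$, the divisor $m$ can thus be beaten only by $3$, $4$ or $8$. An admissible $3$ is best exactly when $m\le30$. The divisors $4$ and $8$ matter only for $m=16$, where $8$ is best if it is admissible, and otherwise neither is admissible. For $m\le12$ the displayed inequalities decide directly. In all cases a unique admissible $d$ maximizes $\mu$, namely the denominator of $x$ in the table of Theorem \ref{T2}.

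Up to sign, $\mu(d)$ is attained only at the pair in that table, with two exceptions. For $d=5$ it is also attained at $(\frac25,-\frac25)$, and for $d=8$ at $(\frac58,\frac58)$, in both cases with the same value of $L$. For $d=11$ we use \eqref{eight} and the comparison $0.9394>0.9381$. Let $\mathcal D$ be the set of all maximizing pairs. By Lemma \ref{Lsaddle}(i)--(ii) and Lemma \ref{Llocal}(i),
\begin{equation}\label{explicit}
D_2(n)=\frac1m\sum_{(x,r)\in\mathcal D}(1+o(1))\big(e(-a_1x)-e(-a_2x)\big)e(nr)A(x,r)\sqrt{\frac{\tau_n(x,r)}{3\pi n}}\,e^{3n\tau_n(x,r)}.
\end{equation}
Opposite pairs give conjugate terms, and $3n\tau_n=3(\pi n/16)^{1/3}L^{2/3}$. So \eqref{explicit} has the form stated in (iii), and together with \eqref{Aconst} it makes $C(n)$ explicit.

The function $C(n)$ could vanish only for $d=5$ or $d=8$, where it is a sum of two terms. For $d=5$ the moduli of these terms have ratio $\sin^2\frac{2\pi}5/\sin^2\frac\pi5\neq1$. For $d=8$ the values of $|A|$ have ratio $(\sqrt2-1)^{1/2}$, while the moduli of the weights have ratio $1$ or $(\sqrt2-1)^{\pm1}$. So the two terms never cancel, which proves (iii).

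The cases in (i) are exactly those with $d=2$. There \eqref{explicit} has a single term, which is asymptotic to a positive multiple of $(-1)^{n-a_1}$.

In the other cases $L(x,r)$ is not real. For the last row of the table this holds because
\[\im F(x)=\frac{\sin2\pi x}{\Gamma(s)}\int_0^\infty\frac{t^{s-1}e^t}{|e^t-e(x)|^2}\,dt>0\qquad(0<x<\tfrac12).\]
Any arithmetic progression contains one on which $C(n)$ is constant. Along it, the argument of the main term in (iii) is $c_0+c_1n^{1/3}$ with $c_1\ne0$. This is unbounded and has increments tending to $0$, so its cosine has both $1$ and $-1$ as limit points. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Put $Y=n^{k/(k+1)}$, so that $Y^\alpha=n^{1/(k+1)}$. Since $\Gamma(-\alpha)\cos\frac{\pi\alpha}2<0$ and $2\alpha\le1$, the expansion \eqref{Fsmall} gives a constant $c_2>0$ with
\[(k+1)n\re\big(\tau_n(x,0)-\tau_n(0,0)\big)=-\big(c_2+O(x^\alpha)\big)(Yx)^\alpha\qquad(0\le x\le x_0).\]
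As $|\tau_n(x,0)|\asymp1/Y$, Lemmas \ref{Llocal}(ii) and \ref{Lsaddle}(iii) yield
\begin{equation}\label{size}
|P_n(x)|\asymp p_k(n)(1+Yx)^{\frac12}\exp\Big(-\big(c_2+O(x^\alpha)\big)(Yx)^\alpha\Big)\qquad(0\le x\le x_0).
\end{equation}
We claim that there are $x_1,c_3>0$ such that, for large $n$,
\begin{equation}\label{decay}
|P_n(x)|\ll|P_n(x')|\,e^{-c_3(Yx)^\alpha}\qquad\big(0\le x'\le x_1,\ \ 2x'\le x\le\tfrac12\big).
\end{equation}
For $x\le x_0$ this follows from \eqref{size} once $x_0$ is taken small enough, because $x^\alpha-x'^\alpha\ge(1-2^{-\alpha})x^\alpha$. On $[x_0,\frac12]$ the maximum of $V(x)$ is less than $\zeta(s)$, by \eqref{gap} and because $|F(x)|<\zeta(s)$. Choose $x_1\le x_0$ so that $\nu(x_1)$ exceeds this maximum. Then parts (i) and (iii) of Lemma \ref{Lsaddle} give \eqref{decay} in the remaining range.

(i) If $Y/m\to\infty$, then \eqref{orth} and \eqref{decay} with $x'=0$ give
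\[\Big|\frac{m\,p_k(a,m,n)}{p_k(n)}-1\Big|\ll\sum_{j\ge1}e^{-c_3(jY/m)^\alpha}\to0.\]
Conversely, uniform equidistribution implies that
\[P_n(1/m)=\sum_{a\bmod m}\zeta_m^a\,p_k(a,m,n)=o(p_k(n)).\]
By \eqref{size}, this is false along any subsequence on which $Y/m$ is bounded.

(ii) Let $m\ge\max\{3,1/x_1\}$ and $Y/m\to\infty$. In \eqref{diff} write $x=j/m$ with $|j|\le m/2$. We have
\[|\zeta_m^{-a_1j}-\zeta_m^{-a_2j}|\le|j|\,|\zeta_m^{-a_1}-\zeta_m^{-a_2}|.\]
Apply \eqref{decay} with $x'=1/m$. Relative to the modulus of the term $j=1$, the terms with $|j|\ge2$ contribute
\[\ll\sum_{j\ge2}je^{-c_3(jY/m)^\alpha}\to0.\]
The terms $j=\pm1$ are conjugate. Moreover $P_n(1/m)\sim M_n(1/m,0)$ by Lemma \ref{Lsaddle}(iii), and $A(1/m,0;\tau_n)\sim(1-\zeta_m)^{1/2}$ by Lemma \ref{Llocal}(ii). This gives the stated formula. For $k=2$, the finitely many moduli $m\ge31$ not yet covered have $\mathcal D=\{(\pm\frac1m,0)\}$, and for them \eqref{explicit} is the same formula.
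\end{proof}

\begin{Rem}
Condition \eqref{W} is a lower bound for the distance from $(3/2)^k$ to the nearest even integer, of the kind that occurs in Waring's problem. Mahler's theorem is ineffective, and we do not know whether \eqref{W} holds for every $k\ge4$. The description of $Z_k$ and the bound $6^k$ in Theorem \ref{T1}(ii) do not depend on it.
\end{Rem}

\begin{Rem}
The value $m_0(2)=31$ cannot be lowered, by the first row of the table in Theorem \ref{T2}. For $k\ge3$ we have not determined the dominant pairs for the finitely many moduli $3\le m<m_0(k)$.
\end{Rem}

\begin{thebibliography}{99}
\bibitem{BG} R. P. Boyer and W. M. Y. Goh, Partition polynomials: asymptotics and zeros, arXiv:0711.1373.
\bibitem{BFG} W. Bridges, J. Franke and T. Garnowski, Asymptotics for the twisted eta-product and applications to sign changes in partitions, arXiv:2111.04183.
\bibitem{BFM} W. Bridges, J. Franke and J. Males, Sign changes in statistics for plane partitions, arXiv:2207.14590.
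\bibitem{BM} K. Bringmann and K. Mahlburg, Transformation laws and asymptotics for nonmodular products, unpublished preprint (as cited in \cite{C1}).
\bibitem{C1} A. Ciolan, Asymptotics and inequalities for partitions into squares, arXiv:1806.00708.
\bibitem{C2} A. Ciolan, Equidistribution and inequalities for partitions into powers, arXiv:2002.05682.
\bibitem{GH} W. M. Y. Goh and P. Hitczenko, Random partitions with restricted part sizes, \textit{Random Structures Algorithms} \textbf{32} (2008), 440--462.
\bibitem{GT} B. Green and T. Tao, The quantitative behaviour of polynomial orbits on nilmanifolds, \textit{Ann. of Math.} \textbf{175} (2012), 465--540.
\bibitem{Mahler} K. Mahler, On the fractional parts of the powers of a rational number (II), \textit{Mathematika} \textbf{4} (1957), 122--124.
\bibitem{NIST} F. W. J. Olver et al. (eds.), \textit{NIST Handbook of Mathematical Functions}, Cambridge University Press, Cambridge, 2010.
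\bibitem{Parry} D. Parry, A polynomial variation on Meinardus' theorem, \textit{Int. J. Number Theory} \textbf{11} (2015), 251--268.
\bibitem{Richert} H.-E. Richert, \"Uber Zerlegungen in paarweise verschiedene Zahlen, \textit{Norsk Mat. Tidsskr.} \textbf{31} (1949), 120--122.
\bibitem{Vaughan} R. C. Vaughan, \textit{The Hardy--Littlewood Method}, second edition, Cambridge University Press, Cambridge, 1997.
\bibitem{Wright} E. M. Wright, Asymptotic partition formulae. III. Partitions into $k$-th powers, \textit{Acta Math.} \textbf{63} (1934), 143--191.
\bibitem{Zhou} N. H. Zhou, Note on partitions into polynomials with number of parts in an arithmetic progression, arXiv:1909.13549.
\end{thebibliography}
\end{document}
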